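# Sharp Efficiency Guarantees from Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoy, Nekipelov and Syrgkanis defined the distributional price of anarchy of an auction as the worst efficiency ratio consistent with its bid distribution, and showed how to estimate an upper bound on it. That bound can stay loose however much data is available. We certify the quantity itself. For every single-dimensional auction whose interim curves can be learned uniformly, we give an upper confidence bound that converges to the exact distributional price of anarchy and exceeds the earlier bound by at most sampling error. Its rate is an explicit modulus of the distribution of interim allocations, and is optimal in the worst case over auctions. For asymmetric first price auctions with $n$ bidders and arbitrary bounded value distributions, $T$ samples give error $\tilde O(\sqrt{n\kappa/T})$ whenever no bidder's bid density exceeds $\kappa$ times the total density of her rivals. The dependence on $\kappa$ and $T$ is optimal up to logarithms. Without some such condition, no uniform rate exists.

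## 1 Introduction

The price of anarchy measures an auction by its least efficient equilibrium over all value distributions. For the first price auction, the bound $e/(e-1)$ of [18] was improved in [8], and Jin and Lu [9] found the tight value $e^2/(e^2-1)\approx1.157$. Such bounds do not distinguish a market near the worst case from one that loses almost nothing.

Hoy, Nekipelov and Syrgkanis [7] proposed taking the worst case only over equilibria that generate the observed bid distribution. Their main theorem bounds this *distributional price of anarchy* (DPoA) by $\mu/(1-e^{-\mu})$, where $\mu$ is a data-dependent version of the revenue covering parameter of [6]. Under a Lipschitz assumption they estimate $\mu$ at rate $\tilde O(T^{-1/2})$. This bound exceeds $1$ even for efficient equilibria, and for first price auctions it never improves on [9].

The econometric alternative recovers values from bids [5], at nonparametric rates and under regularity assumptions; see also [10], and [3] for data on winning bids only. Some integrals of the values converge faster. Andreyanov and Franguridi [1] obtain the parametric rate for total surplus with smooth symmetric distributions. Closest to our work, Pinkse and Schurter [15] obtain it asymptotically for a bidder's surplus and mean value, allowing asymmetry but assuming continuous positive densities. The DPoA also involves the optimal welfare, which is nonlinear in the values, and bids need not determine the values. We know of no earlier finite-sample rate for it.

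One would like to certify the exact DPoA at rate $T^{-1/2}$ with no hypothesis at all. We show that this is impossible, even in a two-bidder first price auction, and we identify the rate that can be achieved. Theorem 1 gives the exact DPoA. Theorem 2 certifies it at the parametric rate for first price auctions, up to the mass of bids at which one bidder dominates. Theorem 4 strengthens the main theorems of [7] for general auctions and removes their Lipschitz assumption. Theorems 5 and 6 give lower bounds. For first price auctions, two gaps remain: the bounds differ by a factor $\sqrt n$ and logarithms, and we give no efficient algorithm for the certificate of Theorem 2.

We build on several known ideas. Reading values as slopes of a convex payment curve goes back to Myerson [13] and underlies [15]. Sets of rationalizing values appear in [14], and finite-sample confidence sets for welfare in [17]. Describing an optimal rate by a modulus and a two-point test follows Donoho and Liu [4].

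## 2 Preliminaries

There are $n$ bidders with independent values $v_i\in[0,1]$, and a set $\mathcal X\subseteq[0,1]^n$ of feasible allocations. An auction maps a bid profile $\mathbf b$ to an allocation $X(\mathbf b)\in\mathcal X$ and payments $P_i(\mathbf b)\in[-1,1]$. Bidder $i$ has utility $v_iX_i-P_i$.

An *equilibrium* $\theta$ consists of independent pairs $(v_i,b_i)$ such that $b_i$ is almost surely a best response for the value $v_i$. Mixed strategies are allowed. The bid distribution $\mathcal D$ determines the interim allocation $x_i(b)$, the interim payment $p_i(b)$ and the expected revenue $\mathrm{Rev}$. We assume that $p_i\ge0$, that some bid has $p_i(b)=0$, and that $\mathrm{Rev}>0$. Write

$$\mathrm{Opt}=\mathbf E\Big[\max_{x\in\mathcal X}\sum_i v_ix_i\Big],\qquad \mathrm{Wel}=\sum_i\mathbf E[v_ix_i(b_i)],\qquad \rho(\theta)=\frac{\mathrm{Opt}}{\mathrm{Wel}}.$$

The notation $A\lesssim B$ hides an absolute constant.

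**The revenue covering bound.** $\mathrm{DPoA}(\mathcal D)$ is the supremum of $\rho(\theta)$ over equilibria that generate $\mathcal D$. Let $\tau_i(z)=\inf\{p_i(b)/x_i(b):x_i(b)\ge z\}$ and $T_i=\int_0^1\tau_i$. Theorem 2 of [7] states that

$$\mathrm{DPoA}(\mathcal D)\le\frac{\mu}{1-e^{-\mu}},\qquad \mu=\frac{\max_{x\in\mathcal X}\sum_iT_ix_i}{\mathrm{Rev}}.\tag{1}$$

**Certificates.** We observe $T$ independent bid profiles from $\mathcal D$. A *certificate* is a statistic $\hat\rho$ such that $\Pr[\hat\rho\ge\rho(\theta)]\ge1-\delta$ under every equilibrium $\theta$.

## 3 Distributional Price of Anarchy: The Exact Value

We begin with the case where $\mathcal D$ is known. For $v,z\in[0,1]$, define

$$u_i(v)=\sup_b\,\{vx_i(b)-p_i(b)\},\qquad C_i(z)=\max_{v\in[0,1]}\{vz-u_i(v)\}.$$

Then $C_i$ is a *cost curve*: it is convex, vanishes at $0$ and has slopes in $[0,1]$. For a cost curve $C$, let $\partial C(z)=[C'(z-),C'(z+)]$, with $C'(0-)=0$ and $C'(1+)=1$. Let $K_i$ be the law of the interim allocation $z_i=x_i(b_i)$.

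**Definition 1 (Reduced model).** A reduced model gives each bidder a cost curve $\tilde C_i$ and a random pair $(v_i,z_i)\in[0,1]^2$ with $v_i\in\partial\tilde C_i(z_i)$. The pairs are independent. Its optimal welfare is defined as before, and its welfare is $\sum_i\mathbf E[v_iz_i]$.

**Theorem 1 (Exact DPoA).** *$\mathrm{DPoA}(\mathcal D)$ is the maximum of $\mathrm{Opt}/\mathrm{Wel}$ over reduced models with cost curves $C_i$ and $z_i\sim K_i$. It is attained by taking $v_i=C_i'(z_i)$, with a suitable choice of the left or right derivative at each kink.*

*Proof.* For all $b$ and $v$ we have $p_i(b)\ge C_i(x_i(b))\ge vx_i(b)-u_i(v)$. By convex duality, the second inequality is tight exactly when $v\in\partial C_i(x_i(b))$. So $b$ is a best response for $v$ if and only if $p_i(b)=C_i(x_i(b))$ and $v\in\partial C_i(x_i(b))$.

Every equilibrium generating $\mathcal D$ therefore gives such a reduced model. Conversely, given the model, draw $b_i$ from $\mathcal D$ and then $v_i$ from its conditional law given $z_i=x_i(b_i)$. The payment identity holds almost surely because $\mathcal D$ comes from an equilibrium, so this is again an equilibrium.

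These models form a weakly compact set on which Opt and Wel are continuous, and $\mathrm{Wel}\ge\sum_i\mathbf E\,C_i(z_i)=\mathrm{Rev}>0$. So a maximum $\rho^*$ exists. As a function of bidder $i$'s law, $\mathrm{Opt}-\rho^*\mathrm{Wel}$ equals $\mathbf E[\psi(v_i)-\rho^*v_iz_i]$ plus a constant, with $\psi$ convex. Moving $v_i$ to the better endpoint of $\partial C_i(z_i)$, one bidder at a time, does not decrease it. ∎

**Pure strategies.** Suppose that a pure equilibrium generates $\mathcal D$. Then restricting to pure strategies, as [7] does, leaves the supremum unchanged. Keep that equilibrium except where $z$ is both a kink of $C_i$ and an atom of $K_i$. There, spread the values atomlessly inside $\partial C_i(z)$ near the chosen endpoint, and use them to generate the bid.

## 4 Certifying the Distributional Price of Anarchy from Samples

Theorem 1 involves derivatives, which cannot be estimated pointwise at rate $T^{-1/2}$. But Opt is convex in each value, so it suffices to control integrals of these derivatives against monotone weights. Our certificates maximize $\mathrm{Opt}/\mathrm{Wel}$ over a confidence set, and the main task is to show that Opt and Wel vary little on that set.

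### 4.1 Example: The Asymmetric First Price Auction

Let $n\ge2$, let bids lie in $[0,1]$, and break ties uniformly at random. Write $G_j$ for both the CDF and the law of $b_j$. For a set $S$ of bidders, $G_S=\prod_{j\in S}G_j$ describes their highest bid. Put $G=G_{[n]}$ and $G_{-i}=G_{[n]\setminus\{i\}}$. A *block* is a set of consecutively numbered bidders.

**Definition 2 (Dominant mass).** Let $r_i$ be the density of $G_i$ with respect to $\sum_{j\ne i}G_j$, equal to $\infty$ on the singular part. For $\kappa\ge1$, let

$$m_i(\kappa)=\Pr[\,G(b_i)>0\text{ and }r_i(b_i)>\kappa\,],\qquad m(\kappa)=\sum_i m_i(\kappa).$$

Let $\hat G_S(J)$ be the fraction of samples in which the highest bid of $S$ lies in $J$, and let $\eta=2\sqrt{\log(8n^2(2T+1)^2/\delta)/T}$. Define $\hat\rho_{\rm FP}$ as the supremum of $\rho(\tilde\theta)$ over equilibria $\tilde\theta$ with

$$\Big|\sqrt{\tilde G_S(J)}-\sqrt{\hat G_S(J)}\Big|\le\eta\quad\text{for all blocks }S\text{ and intervals }J.\tag{2}$$

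**Theorem 2 (First price auctions).** *For every equilibrium $\theta$, with probability at least $1-\delta$, simultaneously for all $\kappa\ge1$,*

$$\mathrm{DPoA}(\mathcal D)\le\hat\rho_{\rm FP}\le\rho(\theta)+\frac{O(1)}{\mathrm{Wel}}\left(\sqrt{\frac{n\kappa}{T}}\,\log^2\frac{nT}{\delta}+m(\kappa)\right).$$

Since $\rho(\theta)\le\mathrm{DPoA}(\mathcal D)$, this bounds the error for both quantities. The proof is in Appendix A.

**Comparison with revenue covering.** Here $T_i$ is the expected highest rival bid. That bid is the highest bid overall for all but at most one bidder, so $\mu\ge1-1/n\ge1/2$. The bound (1) is thus always at least $1.27$, which is worse than the worst-case bound of [9]. In contrast, $\hat\rho_{\rm FP}$ never exceeds the bound of [9].

**Comparison with value inversion.** The certificate needs no bandwidth and no knowledge of $\kappa$. Value distributions may have atoms, gaps and different supports. For example, suppose that every bidder shares her bid distribution with another bidder, as with several classes of size at least two that each play symmetrically. Then $m(1)=0$, and the rate is $\tilde O(\sqrt{n/T})$ for all value distributions.

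### 4.2 Extension to All Single-Dimensional Auctions

Let $\hat x_i$ and $\hat p_i$ be the sample averages of $X_i(b,\mathbf b^t_{-i})$ and $P_i(b,\mathbf b^t_{-i})$, and construct $\hat C_i$ from them as in Section 3. Let $\hat K_i$ be the empirical law of $\hat x_i(b_i^t)$.

Let $\mathcal E$ be the event that, for every $i$, both $\|\hat x_i-x_i\|_\infty$ and $\|\hat p_i-p_i\|_\infty$ are at most $\varepsilon/2$, and the empirical CDF of $x_i(b_i^t)$ is uniformly within $\varepsilon$ of $K_i$. Suppose, as in [7], that the classes $\{X_i(b,\cdot)\}_b$ and $\{P_i(b,\cdot)\}_b$ have Rademacher complexity at most $\mathcal R_T$. The Rademacher bound [16, Theorem 26.5] and the Dvoretzky–Kiefer–Wolfowitz inequality [12] then give $\Pr[\mathcal E]\ge1-\delta$ for an explicit

$$\varepsilon=O\big(\mathcal R_T+\sqrt{\log(n/\delta)/T}\big).$$

Call $(C,K)$ and $(\tilde C,\tilde K)$ *$\varepsilon$-close* if $\|C-\tilde C\|_\infty\le\varepsilon$ and $K(z-\varepsilon)-\varepsilon\le\tilde K(z)\le K(z+\varepsilon)+\varepsilon$ for all $z$. On $\mathcal E$, each $(C_i,K_i)$ is $\varepsilon$-close to $(\hat C_i,\hat K_i)$. Define $\hat\rho$ as the supremum of $\mathrm{Opt}/\mathrm{Wel}$ over reduced models that are $\varepsilon$-close to $(\hat C_i,\hat K_i)$ for every $i$.

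**Definition 3 (Allocation modulus).** For a law $K$ on $[0,1]$, let $\omega_K(\varepsilon)$ be the supremum of $\int(f-g)\,dK$ over nondecreasing $f,g:[0,1]\to[0,1]$ with $\sup_z|\int_0^z(f-g)|\le\varepsilon$.

**Lemma 3.** *The modulus $\omega_K(\varepsilon)$ is at least $\min\{\varepsilon,1\}$. It is $O(\varepsilon)$ if and only if $K$ has a density of bounded variation. It tends to $0$ with $\varepsilon$ if and only if $K$ has no atoms.*

**Theorem 4 (Sharp certificate).** *For every single-dimensional auction and every equilibrium, the following hold on $\mathcal E$.*

*(a) $\hat\rho\ge\mathrm{DPoA}(\mathcal D)$.*

*(b) $\hat\rho\le\mathrm{DPoA}(\mathcal D)+\zeta_{\mathcal D}(\varepsilon)$, where $\zeta_{\mathcal D}(\varepsilon)\to0$ as $\varepsilon\to0$.*

*(c) If $12n\varepsilon\le\mathrm{Rev}$, then*
$$\hat\rho\le\frac{\mu}{1-e^{-\mu}}+O\Big(\frac{(1+\mu)\,n\varepsilon\log(1/\varepsilon)}{\mathrm{Rev}}\Big).$$

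*(d) If $\Gamma=8\sum_i\omega_{K_i}(\varepsilon)$ is less than $\mathrm{Wel}$, then*
$$\hat\rho\le\frac{\mathrm{Opt}+\Gamma}{\mathrm{Wel}-\Gamma}.$$

Part (c) recovers the guarantee of [7] without its Lipschitz assumption, and part (b) removes all of the slack in (1). By part (d), the exact DPoA is certified at rate $O(\varepsilon)$ when the interim allocations have densities of bounded variation. The proofs are in Appendix B.

**Computation.** An explicit certificate achieves the rate in (d). Compute $\widehat{\mathrm{Opt}}$ and $\widehat{\mathrm{Wel}}$ from $z_i\sim\hat K_i$ and $v_i=\hat C_i'(z_i+)$, and put $\hat\Gamma=4\sum_i\omega_{\hat K_i}(\varepsilon)$. Report $(\widehat{\mathrm{Opt}}+\hat\Gamma)/(\widehat{\mathrm{Wel}}-\hat\Gamma)$, or $\infty$ if the denominator is not positive. This satisfies (a), and (d) with $5\Gamma$ in place of $\Gamma$. Each $\omega_{\hat K_i}(\varepsilon)$ is a linear program of size $O(T)$, and $\widehat{\mathrm{Opt}}$ can be approximated by sampling and welfare maximization over $\mathcal X$.

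## 5 Lower Bounds for Every Certificate

In this section $\delta\le1/4$. The examples use mixed strategies, and the proofs are in Appendix C.

**Theorem 5.** *For every law $K$ on $(0,1)$ and every $T$, there is a two-bidder auction with $\mathcal R_T=O(T^{-1/2})$ and the following property. For every certificate, some equilibrium with $K_1=K$, with $K_2$ uniform on $[0,1/2]$ and with $\mathrm{Wel}\ge1/4$ satisfies*

$$\Pr\big[\hat\rho\ge\mathrm{DPoA}(\mathcal D)+\Omega\big(\omega_K(T^{-1/2})\big)\big]\ge1/2.$$

Here $\omega_{K_2}(\varepsilon)\lesssim\varepsilon\le\omega_K(\varepsilon)$, so the rate in Theorem 4(d) is optimal up to a constant for every $K$. The auction pays rebates on some bid profiles. If $K$ is supported on $[z_0,1)$ with $z_0>0$, rebates can be avoided, and the constant then depends on $z_0$.

A particular auction may allow faster rates, as the first price auction does. There too, both error terms are necessary.

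**Theorem 6.** *There is an absolute constant $\kappa_0$ such that the following holds for all $\kappa\ge\kappa_0$, $m\in[0,1]$ and $T$. For every certificate in the two-bidder first price auction, some equilibrium with $m(\kappa)\le m$ and $\mathrm{Wel}\ge1/4$ satisfies*

$$\Pr\Big[\hat\rho\ge\mathrm{DPoA}(\mathcal D)+\Omega\big(\min\{1,\sqrt{\kappa/T}+m\}\big)\Big]\ge1/2.$$

Taking $m=1$ shows that no certificate approaches the DPoA uniformly over all equilibria.

## References

[1] P. Andreyanov and G. Franguridi. Nonparametric inference on counterfactuals in first-price auctions. arXiv:2106.13856.

[2] S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: a survey of some recent advances. *ESAIM Probab. Stat.*, 2005.

[3] Y. Cherapanamjeri, C. Daskalakis, A. Ilyas and M. Zampetakis. Estimation of standard auction models. arXiv:2205.02060.

[4] D. Donoho and R. Liu. Geometrizing rates of convergence, II. *Ann. Statist.*, 1991.

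[5] E. Guerre, I. Perrigne and Q. Vuong. Optimal nonparametric estimation of first-price auctions. *Econometrica*, 2000.

[6] J. Hartline, D. Hoy and S. Taggart. Price of anarchy for auction revenue. *EC*, 2014. See also arXiv:2310.03702.

[7] D. Hoy, D. Nekipelov and V. Syrgkanis. Efficiency guarantees from data. arXiv:1505.00437. Published as *Welfare guarantees from data*, NIPS 2017.

[8] D. Hoy, S. Taggart and Z. Wang. An improved welfare guarantee for first price auctions. arXiv:1803.06707.

[9] Y. Jin and P. Lu. First price auction is $1-1/e^2$ efficient. arXiv:2207.01761.

[10] Y. Luo and Y. Wan. Integrated-quantile-based estimation for first-price auction models. *J. Bus. Econ. Statist.*, 2018.

[11] E. Maskin and J. Riley. Asymmetric auctions. *Rev. Econ. Stud.*, 2000.

[12] P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.*, 1990.

[13] R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.

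[14] D. Nekipelov, V. Syrgkanis and É. Tardos. Econometrics for learning agents. arXiv:1505.00720.

[15] J. Pinkse and K. Schurter. Estimation of auction models with shape restrictions. arXiv:1912.07466.

[16] S. Shalev-Shwartz and S. Ben-David. *Understanding Machine Learning*. Cambridge University Press, 2014.

[17] V. Syrgkanis, E. Tamer and J. Ziani. Inference on auctions with weak assumptions on information. arXiv:1710.03830.

[18] V. Syrgkanis and É. Tardos. Composable and efficient mechanisms. *STOC*, 2013.

## Appendix A: Omitted Proofs from Section 4.1

Let $\gamma$ and $\bar b$ be the endpoints of the support of $G$. A bidder can bid $0$, or just above any $c<1$. So every best-responding pair $(v,b)$ of bidder $i$ has nonnegative utility and satisfies

$$(v-b)\,x_i(b)\ge(v-c)\,G_{-i}(c)\qquad\text{for all }c\in[0,1].\tag{3}$$

In particular, $v\ge b$ whenever $x_i(b)>0$.

Parts (a)–(c) of the next lemma are essentially known; see [9]. Part (d) is in the spirit of the strong–weak comparisons of [11]. We include a proof.

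**Lemma 7 (Equilibrium structure).**

*(a) No $G_j$ has an atom above $\gamma$.*

*(b) On $(\gamma,\bar b)$, the functions $1/G$ and $1/G_{-i}$ are convex and strictly decreasing. Hence each $\log G_S$ is locally Lipschitz there and has a right derivative $H_S$. With $H=H_{[n]}$, the functions $U=G/H$ and $U_i=G_{-i}/H_{-i}$ are nondecreasing.*

*(c) The function $\varphi_i(b)=b+1/H_{-i}(b)$ is nondecreasing and at most $1$, and $v_i=\varphi_i(b_i)$ almost surely on $\{b_i>\gamma\}$. For $\gamma\le c<b<\bar b$, both $U(b)$ and $U_i(b)$ lie in $[(b-c)G(c),1]$.*

*(d) If $j\ne i$ and $\varphi_j(c)\le\varphi_i(b)$, then $G_i(b)G_j(c)\le G_j(b)$.*

*Proof.* (a) Suppose $G_j$ has an atom at $b>\gamma$, and fix $c\in(\gamma,b)$. Consider a rival bidding $b'\in[b-s,b]$, with $s$ small. By (3), her margin $v-b'$ is at least $(b-s-c)G(c)$. The deviation to $b$ in (3) raises her winning probability by at least $G_j(\{b\})G(c)/2$ and her price by at most $s$. This is profitable for small $s$, so no rival bids in $[b-s,b]$. Then $j$ prefers $b-s$ to $b$, a contradiction.

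(b) Write $R=1/G$ and $R_{-i}=1/G_{-i}$. Let $b>\gamma$ lie in the support of $G_j$. Taking limits in (3) gives a value $v\le1$ for which $b$ is optimal, and $v>b$ because lower bids give positive utility. With $a_j=1/(v-b)$, this says

$$R_{-j}(b+t)\ge R_{-j}(b)(1-a_jt)\qquad\text{whenever }b+t>\gamma.\tag{4}$$

So $G_{-j}$ is strictly smaller to the left of $b$, and $b$ also lies in a rival's support. Every point of $(\gamma,\bar b)$ lies in some support, since otherwise the next support point would violate this strictness. Thus every such point lies in at least two supports, which gives strict monotonicity.

Fix $b$, and let $A$ be the set of $k\ge2$ bidders whose supports contain it. The other CDFs are constant near $b$, so $\prod_{j\in A}R_{-j}$ is locally a multiple of $R^{k-1}$. By (4), for small $|t|$,

$$R(b+t)/R(b)\ge Q(t):=\prod_{j\in A}(1-a_jt)^{1/(k-1)}.$$

Put $\sigma=\sum_Aa_j/(k-1)=-Q'(0)$. If every $a_j\le\sigma$, then $Q''(0)=\sigma^2-\sum_Aa_j^2/(k-1)\ge0$. If some $a_j>\sigma$, then for small $t>0$,

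$$R(b-t)/R(b)\ge R_{-j}(b-t)/R_{-j}(b)\ge1+a_jt,\qquad R(b+t)/R(b)\ge1-\sigma t-O(t^2).$$

In both cases, $\liminf_{t\to0}\,(R(b+t)+R(b-t)-2R(b))/t^2\ge0$. A continuous function with this property at every point is convex, so $R$ is convex.

The function $R_{-i}$ has the same property. On the support of $G_i$ this follows from (4), and elsewhere $R_{-i}$ is locally a multiple of $R$. Finally, $G_i=R_{-i}/R$, $U=-1/R'$ and $U_i=-1/R_{-i}'$.

(c) By convexity,

$$\varphi_i(b)=b+U_i(b)R_{-i}(b)=\min_{c\in(\gamma,\bar b)}\{c+U_i(b)R_{-i}(c)\}.$$

This shows that $\varphi_i$ is nondecreasing and that $U_i(b)\ge(b-c)G(c)$. The same argument applies to $U$.

Outside a countable set, all of these convex functions are differentiable. At such a point $b$ in the support of $G_i$, (4) identifies the value as $\varphi_i(b)$. At such a point outside that support, $H_{-i}=H\ge H_{-j}$, so $\varphi_i(b)\le\varphi_j(b)\le1$ for any $j$ whose support contains $b$. By monotonicity, $\varphi_i\le1$ everywhere, and so $U\le U_i\le1$.

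(d) This is trivial if $c\le b$. Otherwise $\varphi_j\le\varphi_i$ on $(b,c)$, so $H_j\le H_i$ there. Hence $G_j(c)/G_j(b)\le G_i(c)/G_i(b)\le1/G_i(b)$. ∎

**Lemma 8 (Stability).** *Let $\theta$ and $\tilde\theta$ be equilibria with $|G_S(J)^{1/2}-\tilde G_S(J)^{1/2}|\le\varepsilon$ for all blocks $S$ and intervals $J$. Let $L=\max\{1,\log(1/\varepsilon)\}$, and let $m(\kappa)$ refer to $\theta$. Then, for every $\kappa\ge1$,*

$$|\mathrm{Opt}-\widetilde{\mathrm{Opt}}|+|\mathrm{Wel}-\widetilde{\mathrm{Wel}}|\lesssim E:=\varepsilon\sqrt{n\kappa}\,L^{3/2}+m(\kappa).$$

*Proof.* We may assume $\varepsilon\sqrt{n\kappa}\le1/10$, so that $n\kappa\varepsilon^2L\le E$. Let $a$ be the least bid with $\min\{G(a),\tilde G(a)\}\ge\varepsilon^2$. By hypothesis,

$$G(a-),\ \tilde G(a-)\le4\varepsilon^2,\qquad \tfrac14\le\tilde G_S(b)/G_S(b)\le4\quad\text{for }b\ge a\text{ and blocks }S.\tag{5}$$

Put $\lambda_i=\log(1/G_i(a))$, so that $\sum_i\lambda_i\le2L$.

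For any $b\ge a$, the rivals of bidder $i$ can be split into $O(L)$ blocks, each either a singleton or satisfying $G_S(b)\ge1/4$. To do so, make every rival with $G_j(b)<1/2$ a singleton. Scan each remaining run of rivals, and close a block as soon as its product falls below $1/2$. Since $G(b)\ge\varepsilon^2$, only $O(L)$ disjoint sets have product below $1/2$. We call this the *grouping at $b$*.

Let $a'=\min\{a+\varepsilon^3,1\}$, let $b^*$ be the smaller of the two top bids, and let $I_0=(a',b^*)$, which may be empty. Define the nondecreasing function $\Phi_i$ to equal $a'$ on $[0,a']$, $\varphi_i$ on $I_0$, and $1$ elsewhere. Define $\tilde\Phi_i$ in the same way from $\tilde\varphi_i$. For bids drawn from $\mathcal D$, let $M(\Phi,\mathcal D)=\mathbf E\max_i\Phi_i(b_i)$, and let $W(\Phi,\mathcal D)$ be the expectation of the winner's $\Phi_i(b_i)$.

*Step 1: Truncation.* We show that Opt and Wel are within $O(E)$ of $M(\Phi,\mathcal D)$ and $W(\Phi,\mathcal D)$, and likewise for $\tilde\theta$. Fix either equilibrium and consider three bad events.

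(i) All bids are below $a$. This has probability at most $4\varepsilon^2$.

(ii) Some bid exceeds $a'$ and lies outside $I_0$. This has probability $0$ in the equilibrium whose top bid is $b^*$, and hence at most $\varepsilon^2$ in the other.

(iii) Some bidder $i$ has $b_i\in[a,a']$ and $v_i>a'+\varepsilon$.

To bound (iii), take such a best-responding pair $(v,b)$. By (3) with $c=a'$, conditional on all rivals bidding at most $a'$, the bid $b$ wins with probability at least $1-\varepsilon^2$. It loses with probability at least $1/2$ when a rival bids in $[b,a']$. So the conditional probability that some rival bids in $[b,a']$ is at most $2\varepsilon^2$. The same bound holds for the union $J$ of these intervals.

Every block $S$ of rivals therefore has its highest bid in $J$ with probability at most $2\varepsilon^2$ in the fixed equilibrium. Hence $G_S(J)\le6\varepsilon^2$ in $\theta$. For a block with $G_S(a')\ge1/4$,

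$$\prod_{j\in S}\Big(1-\frac{G_j(J)}{G_j(a')}\Big)=1-\frac{G_S(J)}{G_S(a')}\ge1-24\varepsilon^2,$$

so $\sum_{j\in S}G_j(J)\lesssim\varepsilon^2$. The grouping at $a'$ now gives $\sum_{j\ne i}G_j(J)\lesssim L\varepsilon^2$. By Definition 2, $G_i(J)\le m_i(\kappa)+O(\kappa L\varepsilon^2)$. Also $\tilde G_i(J)\le2G_i(J)+2\varepsilon^2$. Summing over $i$, event (iii) has probability $O(E)$.

Outside the bad events, every bidder with $b_i\ge a$ has $v_i\ge b_i$ and $|v_i-\Phi_i(b_i)|\le\varepsilon$, with $\Phi_i$ taken from the fixed equilibrium. The winner is such a bidder, which proves the claim for Wel.

For Opt, a bidder with $b_i<a$ can add at most $(v_i-B_i)_+$, where $B_i$ is the highest rival bid. Her utility is at most $\xi_i=\Pr[B_i<a]$. As in value covering [6, 18], (3) gives

$$\mathbf E_{B_i}(v_i-B_i)_+\le\int_0^{v_i}\min\Big\{1,\frac{\xi_i}{v_i-c}\Big\}\,dc\le h(\xi_i),\qquad h(\xi)=\xi\log(e/\xi).$$

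Since $\Pr[b_i<a]\,h(\xi_i)\le h(\Pr[b_i<a]\,\xi_i)\le h(4\varepsilon^2)$, these bidders add $O(n\varepsilon^2L)$ in total.

*Step 2: Changing the bid distribution.* In $M(\tilde\Phi,\cdot)$ and $W(\tilde\Phi,\cdot)$, replace $\tilde G_j$ by $G_j$ one bidder at a time. Ties above $a'$ have probability zero. With the other bids fixed, each integrand is constant in $b_j$ on $[0,a']$ and has total variation at most $2$.

Every interval $J\subseteq(a',1]$ has $G_j(J)\le\lambda_j$, so $|\tilde G_j(J)-G_j(J)|\le2\varepsilon\sqrt{\lambda_j}+\varepsilon^2$. The total change is therefore $O(\varepsilon\sqrt{nL}+n\varepsilon^2)=O(E)$.

*Step 3: Changing the values.* It remains to compare $\Phi$ with $\tilde\Phi$ under $\mathcal D$. Call a nondecreasing $y:I_0\to[0,1]$ *admissible for $i$* if $yG_i\le65\,G_j$ on $I_0$ for all $j\ne i$. Put

$$D_i(y)=\int_{I_0}y\,(\tilde\varphi_i-\varphi_i)\,dG_i.$$

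We have $W(\tilde\Phi,\mathcal D)-W(\Phi,\mathcal D)=\sum_iD_i(G_{-i})$, and $G_{-i}$ is admissible.

For $M$, let $y_i(b)$ be the probability under $\mathcal D$, given $b_i=b$, that $i$ is the first index maximizing $\tilde\Phi_j(b_j)$. Using this same index under $\Phi$ gives

$$M(\tilde\Phi,\mathcal D)-M(\Phi,\mathcal D)\le\sum_iD_i(y_i).$$

The function $y_i$ is nondecreasing, and $y_i(b)\le G_j(\{c:\tilde\Phi_j(c)\le\tilde\varphi_i(b)\})$. For $c<b^*$ in this set, Lemma 7(d) applied to $\tilde\theta$ and (5) give $G_i(b)G_j(c)\le64\,G_j(b)$. The bids $c\ge b^*$ have mass at most $\varepsilon^2\le G_j(b)$. So $y_i$ is admissible. Exchanging $\Phi$ and $\tilde\Phi$ bounds the opposite difference by $-\sum_iD_i(y_i')$, again with admissible weights.

Lemma 9 below, together with $\sum_i\sqrt{\lambda_i}\le\sqrt{2nL}$, bounds all three sums by $O(E)$. ∎

**Lemma 9.** *In the setting of Lemma 8, every $y$ admissible for $i$ satisfies $|D_i(y)|\lesssim\varepsilon L\sqrt{\kappa\lambda_i}+m_i(\kappa)$.*

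*Proof.* On $I_0$, the functions $G$, $U$ and $U_i$ are monotone with values in $[\varepsilon^5,1]$, by Lemma 7. Split $I_0$ into $O(L)$ intervals on which each of them varies by at most a factor of $2$. Then so does every $G_S$.

Fix such an interval $I$, with left endpoint $s_0$. Let $D$ be its contribution to $D_i(y)$, and put $q=G_i(s_0)$ and $\lambda_I=\int_IH_i$. Trivially,

$$|D|\le G_i(I)\le2q\lambda_I.\tag{6}$$

Put $t=G_i'/H_{-i}$ and $f=y\,t/\tilde H_{-i}\ge0$. Since $\tilde\varphi_i-\varphi_i=1/\tilde H_{-i}-1/H_{-i}$, we have the exact identity

$$D=\int_If\,(H_{-i}-\tilde H_{-i})\,db.\tag{7}$$

Also, because $1/\tilde H_{-i}\le1$,

$$\int_IfH_{-i}\,db\le G_i(I)\le2q\lambda_I.\tag{8}$$

*Variation of $f$.* We have $t+G_i=G_iH/H_{-i}=G_i^2U_i/U$. So $t+G_i$ varies by at most a factor of $16$ on $I$, and its total variation is at most a constant times its supremum.

Suppose that this supremum exceeds $32\kappa$. Then $t>\kappa$ on $I$. Since $t\le r_i$ almost everywhere, (6) shows that all such intervals together contribute at most $m_i(\kappa)$. So assume the supremum is at most $32\kappa$.

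Take the grouping at $s_0$, and let $q_*$ be the least $G_S(s_0)$ among its blocks. Admissibility gives $\sup_Iy\lesssim q_*/q$. The function $1/\tilde H_{-i}=\tilde\varphi_i-b$ is at most $1$ and has variation at most $2$. Hence $f$, extended by zero outside $I$, has total variation

$$V\lesssim\kappa q_*/q.\tag{9}$$

*Error on a subinterval.* Let $J\subseteq I$ have left endpoint $s$, and let $S$ be a block of the grouping. Then $\int_JH_S=\log(1+A)$ with $A=G_S(J)/G_S(s)\le1$. Define $\tilde A$ likewise. The hypothesis of Lemma 8 and (5) give

$$\big|\sqrt{\tilde A}-\sqrt A\big|\le\frac{(1+\sqrt A)\,\varepsilon}{\sqrt{\tilde G_S(s)}}\le\frac{4\varepsilon}{\sqrt{q_*}}.$$

So $|\tilde A-A|\lesssim\varepsilon\sqrt{A/q_*}+\varepsilon^2/q_*$. Now use $A\le2\int_JH_S$, sum over the $O(L)$ blocks, and apply Cauchy–Schwarz:

$$\Big|\int_J(H_{-i}-\tilde H_{-i})\Big|\lesssim\varepsilon\sqrt{\frac L{q_*}\int_JH_{-i}}+\frac{L\varepsilon^2}{q_*}.\tag{10}$$

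*Concluding.* For almost every level $\ell>0$, the set $\{f>\ell\}$ is a union of $N(\ell)$ intervals, where $\int N(\ell)\,d\ell\le V$. Apply (10) to these intervals and integrate over $\ell$. Cauchy–Schwarz, first over the intervals and then over $\ell$, together with (7)–(9), gives

$$|D|\lesssim\varepsilon\sqrt{\frac{LV}{q_*}\int_IfH_{-i}}+\frac{L\varepsilon^2V}{q_*}\lesssim\varepsilon\sqrt{\kappa L\lambda_I}+\frac{\kappa L\varepsilon^2}{q}.$$

By (6), the last term may be replaced by its minimum with $q\lambda_I$. That minimum is at most their geometric mean $\varepsilon\sqrt{\kappa L\lambda_I}$. Finally, there are $O(L)$ intervals and $\sum_I\lambda_I\le\lambda_i$, so $\sum_I\sqrt{\lambda_I}\lesssim\sqrt{L\lambda_i}$. ∎

*Proof of Theorem 2.* We use the relative Vapnik–Chervonenkis inequalities [2, Theorem 5.1]. Consider a class of events with at most $N$ traces on any $2T$ points, and let $P$ and $\hat P$ denote true and empirical probabilities. With probability at least $1-\delta$, every event in the class satisfies

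$$|P-\hat P|\le2\sqrt{\max\{P,\hat P\}\log(8N/\delta)/T}.$$

The events in (2) have $N\le n^2(2T+1)^2$. So with this probability, every equilibrium generating $\mathcal D$ satisfies (2), and $\hat\rho_{\rm FP}\ge\mathrm{DPoA}(\mathcal D)$.

Any $\tilde\theta$ satisfying (2) then meets the hypothesis of Lemma 8 with $\varepsilon=2\eta$. Since $\rho(\tilde\theta)\le e/(e-1)$ by [18],

$$\big(\rho(\tilde\theta)-\rho(\theta)\big)\mathrm{Wel}=\rho(\tilde\theta)\big(\mathrm{Wel}-\widetilde{\mathrm{Wel}}\big)+\widetilde{\mathrm{Opt}}-\mathrm{Opt}\lesssim E.\qquad∎$$

## Appendix B: Omitted Proofs from Section 4.2

We first record three facts about the modulus. Halving $f$ and $g$ gives $\omega_K(2\varepsilon)\le2\omega_K(\varepsilon)$. Taking $f=\mathbf 1_{[z,1]}$ and $g=\mathbf 1_{(z+\varepsilon,1]}$ gives $K([z,z+\varepsilon])\le\omega_K(\varepsilon)$. Finally, the integrals of a monotone $[0,1]$-valued function under two laws differ by at most the sup distance of their CDFs. Hence $\omega_{\tilde K}\le\omega_K+2\|K-\tilde K\|_\infty$.

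*Proof of Lemma 3.* Constant functions give the lower bound.

If $K$ has a density of total variation $V$ on $\mathbb R$, integration by parts gives $\omega_K(\varepsilon)\le V\varepsilon$. Conversely, suppose $\omega_K(\varepsilon)\le V\varepsilon$ for all $\varepsilon$, and let $h$ be smooth with compact support. A small multiple of $h'$ is a difference of two nondecreasing functions from $[0,1]$ to $[0,1]$. Therefore $|\int h'\,dK|\le2V\|h\|_\infty$. So the distributional derivative of the measure $K$ is a finite measure, and $K$ has a density of bounded variation.

The mass of any atom is a lower bound on $\omega_K$. An atomless $K$ is a uniform limit of piecewise linear CDFs, whose moduli are $O(\varepsilon)$. ∎

**Lemma 10.** *Suppose two reduced models are $\varepsilon$-close for every bidder, and the first has allocation laws $K_i$. Then their optimal welfares differ by at most $4\sum_i\omega_{K_i}(\varepsilon)$, and so do their welfares.*

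*Proof.* Fix a bidder, and write $\omega=\omega_K(\varepsilon)$. Closeness and the interval bound above give $\|K-\tilde K\|_\infty\le2\omega$.

For $t\in[0,1]$, let $h(v,z)$ be either $(v-t)_+$ or $v\mathbf 1\{z>t\}$. The functions $f_\pm(z)=h(C'(z\pm),z)$ are nondecreasing with values in $[0,1]$. In the two cases, their integral over $[0,z]$ equals, respectively,

$$C(z)-tz-\min_{s\le z}\{C(s)-ts\}\qquad\text{or}\qquad C(\max\{z,t\})-C(t).$$

Each expression changes by at most $2\varepsilon$ when $C$ is replaced by $\tilde C$. Hence

$$\mathbf E\,h(\tilde v,\tilde z)\le\int\tilde f_+\,d\tilde K\le\int\tilde f_+\,dK+2\omega\le\int f_-\,dK+4\omega\le\mathbf E\,h(v,z)+4\omega.$$

Exchanging $+$ and $-$ gives the corresponding lower bound.

Since $vz=\int_0^1v\mathbf 1\{z>t\}\,dt$, the claim for welfare follows. With the other values fixed, $\max_x\sum_jv_jx_j$ is convex in $v_i$ with slopes in $[0,1]$. It is therefore a constant plus a mixture of the functions $(v_i-t)_+$, with total weight at most $1$. Replacing one bidder at a time proves the claim for optimal welfare. ∎

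*Proof of Theorem 4.* Call a model in the definition of $\hat\rho$ a *candidate*. On $\mathcal E$, every model in Theorem 1 is a candidate, which proves (a). Every candidate is $2\varepsilon$-close to $(C_i,K_i)$, so Lemma 10 proves (d).

For (b) and (c), put $\tilde u_i(v)=\max_{z\in[0,1]}\{vz-\tilde C_i(z)\}\ge0$. Then $\tilde C_i(z)+\tilde u_i(v)-vz\ge0$, with equality exactly when $v\in\partial\tilde C_i(z)$.

(b) Take any sequence of models that are $2\varepsilon_k$-close to $(C_i,K_i)$, with $\varepsilon_k\to0$. Along a subsequence, the laws of $(v_i,z_i)$ converge weakly, and the limits have $z_i\sim K_i$. The gap functions above converge uniformly and have mean zero, so the limits satisfy $v_i\in\partial C_i(z_i)$. The limit is thus a model from Theorem 1, with welfare at least $\mathrm{Rev}$. By continuity, the ratios converge along the subsequence to a number at most $\mathrm{DPoA}(\mathcal D)$.

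(c) Fix a candidate and put $\tilde T_i=\int_0^1\tilde C_i(z)z^{-1}\,dz$. Since $C_i(z)/z$ is nondecreasing and $C_i(x_i(b))\le p_i(b)$, we have $C_i(z)/z\le\tau_i(z)$. Also $|\tilde C_i-C_i|(z)\le\min\{z,2\varepsilon\}$. Hence $\tilde T_i\le T_i+\varepsilon'$, where $\varepsilon'=2\varepsilon\log(e/(2\varepsilon))$.

Next,

$$\int C_i\,d(K_i-\tilde K_i)=\int_0^1C_i'(z)\,\big(\tilde K_i(z)-K_i(z)\big)\,dz\le4\varepsilon.$$

So $\tilde R:=\sum_i\int\tilde C_i\,d\tilde K_i\ge\mathrm{Rev}-6n\varepsilon$. With $\nu=(\mu\,\mathrm{Rev}+n\varepsilon')/(\mathrm{Rev}-6n\varepsilon)$, we obtain $\max_x\sum_i\tilde T_ix_i\le\nu\tilde R$.

We finish with the value covering argument of [6, 7]. Integrating $\tilde C_i(z)/z\ge v-\tilde u_i(v)/z$ over $[e^{-\nu},1]$ gives

$$(1-e^{-\nu})\,v\le\nu\,\tilde u_i(v)+\tilde T_i.$$

Multiply by bidder $i$'s optimal allocation, sum over $i$ and take expectations:

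$$(1-e^{-\nu})\,\widetilde{\mathrm{Opt}}\le\nu\Big(\sum_i\mathbf E\,\tilde u_i(v_i)+\tilde R\Big)=\nu\,\widetilde{\mathrm{Wel}}.$$

The function $\nu/(1-e^{-\nu})$ is $1$-Lipschitz, and $\nu-\mu\le2(6\mu n\varepsilon+n\varepsilon')/\mathrm{Rev}$. This proves (c). ∎

*The explicit certificate.* Apply Lemma 10 with the empirical model as the first model; its proof does not use $C(0)=0$. Every candidate then has Opt and Wel within $\hat\Gamma$ of the empirical ones, which gives (a). On $\mathcal E$ we have $\|\hat K_i-K_i\|_\infty\le2\omega_{K_i}(\varepsilon)$, so $\omega_{\hat K_i}(\varepsilon)\le5\omega_{K_i}(\varepsilon)$ and $2\hat\Gamma\le5\Gamma$. This gives (d) with $5\Gamma$.

For the linear program, average $f$ and $g$ on each gap between the points $0$, $1$ and the atoms of $\hat K_i$. This preserves feasibility and the objective, and leaves $O(T)$ variables and constraints.

## Appendix C: Omitted Proofs from Section 5

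Both proofs use a two-point test. Suppose two equilibria have bid distributions at $\chi^2$-divergence at most $1/(8T)$, and each has ratio equal to its DPoA. By Pinsker's inequality, their $T$-sample laws are within total variation $1/4$. A certificate is at least the larger ratio with probability $3/4$ under the equilibrium that has it. It is therefore at least that ratio with probability $1/2$ under the other. So it suffices to separate the two ratios.

*Proof of Theorem 5.* Let $\varepsilon=T^{-1/2}$. Every monotone function on $[0,1]$ is a pointwise limit of continuous monotone functions: interpolate on a dense countable set containing its jumps. So there are continuous nondecreasing $f,g:[0,1]\to[0,1]$ such that $\Delta(z)=\int_0^z(f-g)$ satisfies $|\Delta|\le2\varepsilon$ and $\int(f-g)\,dK\ge\omega_K(\varepsilon)/2$. Put $c=1/16$ and $\beta=\varepsilon/4$.

Bidder 2 bids $b_2\in[-1/2,1/2]$, receives $|b_2|$ and pays $|b_2|$. Bidder 1 bids $z\in[0,1]$, receives $z$ and pays

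$$\frac z4+c\int_0^zg+\operatorname{sign}(b_2)\,\frac{c\,\Delta(z)}{\beta}\ \in[-1,1].$$

A bidder's outcome depends on her rival only through one sign, so $\mathcal R_T=O(T^{-1/2})$.

In both equilibria, $z\sim K$, bidder 2 has value $1$, and $|b_2|$ is uniform and independent of its sign. In the first, the sign has mean $0$ and bidder 1 has value $1/4+cg(z)$. In the second, the sign has mean $\beta$ and her value is $1/4+cf(z)$. In each case her interim payment is convex and its derivative is her value. So both are equilibria, and the bids determine the values. The $\chi^2$-divergence is $\beta^2=1/(16T)$, and both welfares lie in $[1/4,1]$.

Let $A=c\int(f-g)\,dK$ be the change in bidder 1's mean value, and let $B$ be the change in welfare. We choose the feasible set according to their sizes.

- If $|B|\le A/12$, take $\mathcal X=[0,1]^2$. Then Opt changes by $A$, and both ratios are at most $6$. The ratios differ by at least $A-6|B|\ge A/2$.
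- Otherwise take $\mathcal X=([0,1]\times[0,1/2])\cup(\{0\}\times[0,1])$. Since $v_1\le1/2$, we have $\mathrm{Opt}=1$ in both equilibria. The ratios differ by at least $|B|\ge A/12$.

In either case the gap is at least $c\,\omega_K(\varepsilon)/24$.

If $K$ is supported on $[z_0,1)$, restrict bidder 1 to $\{0\}\cup[z_0/2,1]$ and take $c=z_0/64$. All payments are then nonnegative, and the argument is unchanged. ∎

*Proof of Theorem 6.* Let $\lambda_0$ be a small absolute constant. Take $0<2w\le\lambda\le\lambda_0$ and $\alpha\in[3/4,1]$. Define

$$G_1(b)=\frac1{4-6b},\qquad G_2(b)=\frac1{2-2b}\qquad\text{on }[w,1/2],$$

$$G_1(b)=G_1(w)\frac{\lambda-w}{\lambda-b},\qquad G_2(b)=G_2(w)\frac{\alpha-w}{\alpha-b}\qquad\text{on }[0,w].$$

Assign values as follows.

| Bid | $0$ | $(0,w]$ | $(w,1/2]$ |
|---|---|---|---|
| Value of bidder 1 | $0$ | $\alpha$ | $1$ |
| Value of bidder 2 | $0$ | $\lambda$ | $2/3$ |

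On each interval, the rival's CDF is a multiple of $1/(\varphi-b)$, where $\varphi$ is the assigned value. The utility of a value $v$ is thus increasing, constant or decreasing there according to the sign of $v-\varphi$. Assigned values increase with the bid, so this is an equilibrium, and $\mathrm{Wel}\ge1/4$.

Positive bids determine the values. Both bidders have an atom at $0$, so a bidder with a positive value would not bid $0$. Hence the ratio $\rho(\alpha)$ of this equilibrium is its DPoA.

Let $p=\Pr[v_1=\alpha]=G_1(w)w/\lambda$ and $q=G_2(w)=1/2+O(w)$. Up to terms that do not depend on $\alpha$,

$$\mathrm{Opt}=p\alpha+G_1(0)\,\frac{\lambda qw}{\alpha},\qquad \mathrm{Wel}=\alpha\int_{(0,w]}G_2\,dG_1+\lambda\int_{(0,w]}G_1\,dG_2.$$

On $(0,w]$ we have $G_2=q+O(w)$, $\partial_\alpha G_2=O(w)$ and $\partial_\alpha G_2'=O(1)$. Also $\lambda w=O(\lambda^2p)$. Therefore

$$\partial_\alpha\mathrm{Opt}=p\,(1+O(\lambda)),\qquad \partial_\alpha\mathrm{Wel}=p\,(1/2+O(\lambda)).$$

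Since $\rho\le e/(e-1)<8/5$ and $\mathrm{Wel}\le1$, a small enough $\lambda_0$ gives $\rho'(\alpha)\ge p/10\ge w/(40\lambda)$.

Changing $\alpha$ by $s$ changes the density of $G_2$ on $(0,w]$ by a factor $1+O(s)$, changes its atom by $O(ws)$, and changes nothing else. The $\chi^2$-divergence is $O(ws^2)$. So we may take $s$ to be a small constant times $\min\{1,(wT)^{-1/2}\}$, and the two ratios differ by

$$\Omega\Big(\frac w\lambda\min\{1,(wT)^{-1/2}\}\Big).$$

Direct calculation gives $r_1\le4/\lambda$ on $(0,w]$, and all other density ratios, including those at $0$, are at most $12$. Let $\kappa_0=\max\{12,4/\lambda_0\}$. We make two choices of parameters.

- With $\lambda=4/\kappa$ and $w=\lambda/2$, we have $m(\kappa)=0$ and a gap of $\Omega(\min\{1,\sqrt{\kappa/T}\})$.
- If $m>0$, then with $w=\min\{1/T,m\lambda_0/2\}$ and $\lambda=2w/m$, we have $m(\kappa)\le p\le m$ and a gap of $\Omega(m)$.

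The choice with the larger gap proves the theorem. ∎
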